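\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\bu}{{\mathbf u}}
\newcommand{\bv}{{\mathbf v}}
\newcommand{\bw}{{\mathbf w}}
\newcommand{\bff}{{\mathbf f}}
\newcommand{\bg}{{\mathbf g}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\Ksup}{\overline{K}}
\newcommand{\Kinf}{\underline{K}}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\arccot}{arccot}

\numberwithin{equation}{section}

\begin{document}

\title[Oscillation criteria at arbitrary gap edges]{Relative Oscillation Criteria at Arbitrary Gap Edges}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
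Kr\"uger and Teschl gave a Kneser-type criterion for the accumulation of eigenvalues at an edge of the essential spectrum of a Sturm--Liouville operator. It requires the edge to be admissible and the perturbation to obey a pointwise bound. We remove both requirements.

At every gap edge we obtain criteria with optimal constants which involve only a product of two integrals of the perturbation. Moreover, for perturbations of arbitrary sign, we show that relative oscillation is equivalent to classical oscillation of an explicit scalar equation. This yields the critical coupling constant and a whole scale of averaged criteria, the first of which contains the theorem of Kr\"uger and Teschl.
\end{abstract}

\maketitle

\section{Introduction}

Consider two Sturm--Liouville expressions
\begin{equation}\label{tau}
\tau_j=\frac1r\Big(-\frac{d}{dx}p_j\frac{d}{dx}+q_j\Big),\qquad j=0,1,
\end{equation}
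on $(a,b)$ with self-adjoint realizations $H_j$, and put $\Delta q=q_1-q_0$ and $\Delta p=p_0^{-1}-p_1^{-1}$. Let $E$ be an edge of a gap in the essential spectrum of $H_0$, and suppose that the eigenvalues of $H_0$ in this gap do not accumulate at $E$. We want to decide whether those of $H_1$ do. This amounts to deciding whether $\tau_1-E$ is relatively oscillatory with respect to $\tau_0-E$.

The prototype is Kneser's theorem \cite{kn} that $-\frac{d^2}{dx^2}+\mu x^{-2}$ is oscillatory for $\mu<-\frac14$ and nonoscillatory for $\mu>-\frac14$. Hille \cite{hl} and Nehari \cite{ne} gave integral versions, and Gesztesy and \"Unal \cite{gu} treated general backgrounds at the bottom of the spectrum. Higher gaps of periodic operators were treated by Rofe-Beketov (see \cite{rb,rbk}) and Schmidt \cite{kms}.

Kr\"uger and Teschl \cite{kt} unified these lines of work. For $b=\infty$ they call $E$ \emph{admissible} if $\tau_0u=Eu$ has a minimal solution $u_0$ and a second solution $v_0$ with Wronskian one such that $\bu=(u_0,p_0u_0')$ and $\bv=(v_0,p_0v_0')$ satisfy
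\begin{equation}\label{adm}
\bu=O(\alpha),\qquad \bv-\beta\bu=o(\alpha\beta)
\end{equation}
with weights $\alpha>0$ and $\beta\ne0$ for which
\begin{equation}\label{rho}
0<\rho=\frac{\beta'}{\beta}=o(1),\qquad \int_0^\ell|\rho(x+t)-\rho(x)|\,dt=o(\rho(x)).
\end{equation}
Their main result \cite[Thm.~2.8]{kt} assumes in addition
\begin{equation}\label{ptw}
\Delta q,\ \Delta p=O\Big(\frac{\beta'}{\alpha^2\beta^2}\Big),
\end{equation}
and compares the averages of $\frac{\beta^2}{\beta'}(u_0^2\Delta q+(p_0u_0')^2\Delta p)$ over intervals of length $\ell$ with $-\frac14$. As is pointed out there, the criterion is sharp only if the weights capture the true growth of the solutions, so each background needs its own analysis. Kr\"uger \cite{kr} carried this out for quasiperiodic operators, using reducibility. Behrndt, Schmitz, Teschl, and Trunk obtained Kneser-type criteria with perturbed weight at the bottom of the spectrum \cite{bstt1}, and finiteness of the spectrum in gaps of periodic operators under a first moment condition \cite{bstt2}.

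Two questions remain. Is there a sharp criterion at \emph{every} gap edge, with no information on the growth of solutions? And can \eqref{ptw} be dispensed with? We answer both in the affirmative. To describe the simplest case, let the gap lie below $E$, and let $\Delta p=0$, $\Delta q\le0$, and $\Delta q/r\to0$. A minimal solution $u_0$ always exists, and we put
\[
K(x)=\int_a^x v_0(t)^2\Delta q(t)\,dt\int_x^b u_0(t)^2\Delta q(t)\,dt .
\]
Then the eigenvalues of $H_1$ in the gap accumulate at $E$ if $\liminf K>\frac1{16}$ or $\limsup K>\frac14$, and they do not if $K\le\frac1{16}$ near $b$. Both constants are optimal. We also treat $\Delta p\neq0$ and perturbations which change sign, and we reduce all borderline cases to classical oscillation theory.

For $\tau_0=-\frac{d^2}{dx^2}$ the function $K$ is the product of the quantities of Hille and Nehari; criteria combining these two can be found in \cite{ckl}. The product also occurs for canonical systems, where Romanov and Woracek \cite{rw} showed that $K\to0$ characterizes discrete spectrum. The quantitative version by Remling and Scarbrough \cite[Thms.~1.1, 1.3, 1.4]{rs} already gives the easy half of the statement above, namely nonoscillation for $\limsup K<\frac1{16}$. In the opposite direction it requires $\liminf K>(3-\sqrt5)^{-2}\approx1.71$, or four times this value for the upper limit. Even the optimal comparison constant conjectured in \cite{rs} would only lead to $\frac14$ and $1$, in place of our $\frac1{16}$ and $\frac14$.

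Our main observation is that the gap itself supplies the weight $\beta$. One can take the cotangent of Rofe-Beketov's effective Pr\"ufer angle for an auxiliary repulsive perturbation, in the simplest case a shift of the energy into the gap.

\section{Main results}\label{sec:res}

We assume that the coefficients in \eqref{tau} are real, that $p_j,r>0$, and that $p_j^{-1},q_j,r\in L^1_{loc}[a,b)$, where $-\infty<a<b\le\infty$. We also assume that $\tau_0$ is limit point at $b$. The operators $H_j$ act in $L^2((a,b),r\,dx)$ and have separated boundary conditions. Solutions of linear equations are taken real and nontrivial, and asymptotic statements refer to $x\to b$.

Let $E\in\sigma_{ess}(H_0)$ be a \emph{lower edge}, that is,
\[
(E_-,E)\cap\sigma(H_0)=\emptyset\quad\text{for some }E_-<E.
\]
Upper edges only require a change of signs, described in Section~\ref{sec:rel}. Given solutions $u_j$ of $\tau_ju_j=Eu_j$, let $\#(x)$ be the number of zeros of $u_1$ in $(a,x)$ minus that of $u_0$. We say that $\tau_1-E$ is \emph{relatively nonoscillatory} (with respect to $\tau_0-E$) if $\#$ is bounded, and \emph{relatively oscillatory} otherwise.

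A solution $u_0$ of $\tau_0u=\lam u$ is called \emph{minimal} if it is subordinate in the sense of \cite{gp}, that is, if $\int_a^xu_0^2r=o(\int_a^xv^2r)$ for one, and hence every, linearly independent solution $v$. Such a solution is unique up to a factor. For $\lam\in(E_-,E)$ it is the square integrable solution, and we will show that it also exists for $\lam=E$. Let $v_0$ be any solution with $W(u_0,v_0)=u_0p_0v_0'-p_0u_0'v_0=1$, and define $\bu,\bv$ as in the introduction. Unless stated otherwise, the energy is $E$.

For a pair of real functions $\Omega=(\omega_q,\omega_p)$ and for $\bff,\bg\in\R^2$ we write
\[
\Omega[\bff,\bg]=\omega_qf_1g_1+\omega_pf_2g_2,\qquad \Omega[\bff]=\Omega[\bff,\bff].
\]
We abbreviate $\Delta=(\Delta q,\Delta p)$, $|\Delta|=(|\Delta q|,|\Delta p|)$, and $|\bff|_*^2=|\Delta|[\bff]$, so that $|\cdot|_*$ is an $x$-dependent seminorm. Our criteria involve
\begin{align*}
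U(x)&=-\int_x^b\Delta[\bu]\,dt,& V(x)&=-\int_a^x\Delta[\bv]\,dt,& K&=UV,\\
U^*(x)&=\int_x^b|\bu|_*^2\,dt,& V^*(x)&=\int_a^x|\bv|_*^2\,dt,& K^*&=U^*V^*,
\end{align*}
with $K^*=\infty$ if $U^*=\infty$. For $\Delta q,\Delta p\le0$ we have $K=K^*$, and we use the same convention for $K$. We set $\Kinf=\liminf K$ and $\Ksup=\limsup K$, and write $K_\lam^*$ for the function $K^*$ formed at the energy $\lam$.

Our basic hypothesis says that the perturbation is negligible \emph{inside} the gap:
\begin{equation}\label{H}
K_\lam^*(x)\to0\quad\text{for some }\lam\in(E_-,E).\tag{H}
\end{equation}
It does not depend on the choice of $v_0$, and it follows from the usual conditions for invariance of the essential spectrum.

\begin{lemma}\label{lem:H}
We have $K_\lam^*\to0$ for all $\lam\in(E_-,E)$ in each of the following cases.
\begin{enumerate}
\item[(i)] Either $\Delta q/r\to0$, or $|\Delta q/r|^{1/2}(|H_0|+1)^{-1/2}$ is compact. In addition, either $\Delta p=0$, or $p_1/p_0\to1$ and $q_0/r$ is bounded below near $b$.
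\item[(ii)] $\tau_0$ is periodic and $\int_x^{x+1}(|\Delta q|+|\Delta p|)\,dt\to0$.
\end{enumerate}
\end{lemma}

\noindent
In these cases the spectrum of $H_1$ in $(E_-,E)$ is discrete, and it accumulates at $E$ if and only if $\tau_1-E$ is relatively oscillatory (see Section~\ref{sec:rel}).

We begin with perturbations of one sign.

\begin{theorem}\label{thm:sign}
Let $E$ be a lower edge, assume \eqref{H}, and let $\Delta q,\Delta p\le0$. Then $\tau_1-E$ is relatively oscillatory if
\begin{equation}
\Kinf>\frac1{16}\qquad\text{or}\qquad\Ksup>\frac14,
\end{equation}
and relatively nonoscillatory if $K\le\frac1{16}$ near $b$.
\end{theorem}

If the perturbation changes sign, the fluctuation of $K$ enters as well.

\begin{theorem}\label{thm:indef}
Let $E$ be a lower edge, assume \eqref{H}, and let $K^*$ be bounded. Then $\Ksup\ge0$, and the following statements hold.
\begin{enumerate}
\item[(i)] $\tau_1-E$ is relatively oscillatory if $U>0$ near $b$ and $\Kinf>\frac1{16}$.
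\item[(ii)] $\tau_1-E$ is relatively nonoscillatory if $\Ksup^{1/2}+\Ksup-\Kinf<\frac14$.
\item[(iii)] Suppose $K\to k^2$, where $k\ne0$ has the sign of $U$ near $b$. If $k<\frac14$, then $\tau_1-E$ is relatively nonoscillatory. If $k>\frac14$, then
\[
\#(x)\sim\frac1\pi\sqrt{k-\tfrac14}\;\log\frac1{U(x)} .
\]
\end{enumerate}
\end{theorem}

\noindent
For periodic backgrounds and inverse square perturbations, asymptotics of the type (iii) are due to Schmidt \cite{kms}. In Section~\ref{sec:ex} we show that the constants in both theorems are optimal, and that neither \eqref{H} nor the boundedness of $K^*$ can be dropped.

To treat the remaining perturbations we use the following substitute for admissibility.

\begin{definition}
A \emph{gauge} is a locally absolutely continuous function $\beta$, defined near $b$, such that $\beta'>0$ a.e., $\beta\to\infty$, and
\begin{equation}
|\bw|_*^2=o(\beta'),\qquad\text{where }\bw=\bv-\beta\bu .
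\end{equation}
\end{definition}

\begin{theorem}\label{thm:gauge}
At every lower edge there is a minimal solution, and under \eqref{H} there is a gauge.

If $\Delta q/r\to0$ and $\Delta p=0$, one can take
\begin{equation}\label{betaex}
\beta=\frac{W(v_0,\phi)}{W(u_0,\phi)},
\end{equation}
where $\phi$ is any solution of $\tau_0\phi=\lam\phi$ with $\lam\in(E_-,E)$. If $\Delta q/r\to0$, $p_1/p_0\to1$, and $q_0/r$ is bounded below near $b$, the same formula applies with $p_0\phi'$ replaced by $(1+\eta)p_0\phi'$, both in the equation for $\phi$ and in the Wronskians. Here $\eta>0$ is small and depends only on $H_0$ and $\lam$.
\end{theorem}

\noindent
Note that \eqref{betaex} does not depend on the perturbation. Given a gauge, we put
\[
A=\Delta[\bu]=u_0^2\Delta q+(p_0u_0')^2\Delta p,\qquad B=\Delta[\bu,\bw],\qquad C=\Delta[\bw].
\]
With $\log_0t=t$ and $\log_{n+1}t=\log\log_nt$ we also set, for large $t$,
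\[
L_n(t)=\prod_{j=0}^n\log_jt,\qquad Q_n(t)=-\frac14\sum_{j=0}^{n-1}\frac1{L_j(t)^2},\qquad \Lambda_n(t)=\frac{t^2}{L_n(t)^2}.
\]
In particular, $Q_0=0$ and $\Lambda_0=1$. A gauge has \emph{order} $n\in\N_0$ if
\begin{equation}\label{order}
|\bw|_*^2=o\big(\beta'\Lambda_n(\beta)\big),\qquad
\beta(x)\int_x^b\frac{B^2}{\beta'}\,dt=o\big(\Lambda_n(\beta(x))^2\big).
\end{equation}
We will see that every gauge has order $0$ if $K^*$ is bounded. Below, $c$ denotes a point sufficiently close to $b$. Our most general result is the following.

\begin{theorem}\label{thm:main}
Let $\beta$ be a gauge.
\begin{enumerate}
\item[(i)] Put $\Gamma(x)=\exp(2\int_c^xB\,dt)$. Up to a bounded error, $\#(x)$ is the number of zeros in $(c,x)$ of a solution of
\begin{equation}\label{exact}
-\Big(\frac{y'}{\Gamma(\beta'-C)}\Big)'+\frac A\Gamma\,y=0 .
\end{equation}
Thus $\tau_1-E$ is relatively oscillatory if and only if \eqref{exact} is oscillatory.
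\item[(ii)] Suppose $\beta$ has order $n$, and let $N_\mu(x)$ be the number of zeros in $(c,x)$ of a solution of
\begin{equation}\label{eff}
-\Big(\frac{y'}{\beta'}\Big)'+\big(\mu A+(1-\mu)\beta'Q_n(\beta)\big)y=0 .
\end{equation}
Then, whenever $0<\mu_-<1<\mu_+$,
\[
N_{\mu_-}(x)-O(1)\le\#(x)\le N_{\mu_+}(x)+O(1).
\]
\end{enumerate}
\end{theorem}

\noindent
By Theorem~\ref{thm:gauge}, part (i) is a necessary and sufficient condition for every perturbation satisfying \eqref{H}. For $\Delta p=0$ and $\Delta q$ of strict sign, a reduction of this kind goes back to Rofe-Beketov; see \cite[Lem.~4.5]{kt}. The gauge is what makes the leading coefficient positive in general. Part (ii) with $n=0$ says that the critical coupling constant of the perturbation is exactly that of $-(y'/\beta')'+\mu Ay=0$.

As a consequence we get a scale of averaged criteria.

\begin{corollary}\label{cor:scale}
Let $\beta$ be a gauge of order $n$, and put
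\[
s(x)=\log_{n+1}\beta(x),\qquad I_n(x)=\int_c^xL_n(\beta)\big(A-\beta'Q_n(\beta)\big)\,dt .
\]
Then $\tau_1-E$ is relatively oscillatory if $\limsup I_n/s<-\frac14$. It is relatively nonoscillatory if there are $m>-\frac14$ and $0\le d<\sqrt{1+4m}$ such that
\begin{equation}\label{incr}
I_n(x_2)-I_n(x_1)\ge m\big(s(x_2)-s(x_1)\big)-d\quad\text{for all $x_1<x_2$ near $b$.}
\end{equation}
\end{corollary}

In Theorems~\ref{thm:sign}, \ref{thm:indef}, \ref{thm:main} and Corollary~\ref{cor:scale}, the assumptions on $E$ and $u_0$ and hypothesis \eqref{H} serve only to produce a gauge. These results therefore hold for any real $E$ and any $u_0,v_0$ with $W(u_0,v_0)=1$ which possess one. In particular, we recover \cite[Thm.~2.8]{kt}. (The proof given there also uses $|\beta|\to\infty$. Negative $\beta$ is covered by the change of signs for upper edges.)

\begin{corollary}[Kr\"uger--Teschl]\label{cor:kt}
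Assume \eqref{adm}--\eqref{ptw} and $\beta\to\infty$. Then $\beta$ is a gauge of order $0$ and $K^*$ is bounded. Moreover, $\tau_1-E$ is relatively oscillatory if the upper limit of $\frac1\ell\int_x^{x+\ell}\beta^2A/\beta'\,dt$ is less than $-\frac14$, and relatively nonoscillatory if its lower limit is greater than $-\frac14$.
\end{corollary}

For $n\ge1$, Corollary~\ref{cor:scale} corresponds to \cite[Thm.~2.10]{kt}. Here some rate as in \eqref{order} is indispensable: Section~\ref{sec:ex} shows that \eqref{adm}--\eqref{ptw} alone do not suffice.

The results go beyond \cite{kt} even for periodic $\tau_0$. At a lower edge one can then normalize $u_0$ so that $\bu$ and $\bv-x\bu$ are bounded \cite[Sect.~6]{kt}. Hence $\beta=x$ is a gauge of order $0$ if $\Delta=o(x^{-1})$, and of every order if $\Delta=O(x^{-1-\eps})$, whereas \eqref{ptw} demands $\Delta=O(x^{-2})$. For example, let $\ell$ be the period and $\omega\ell\notin2\pi\Z$. Adding $x^{-1-\eps}\sin(\omega x)$ to $\Delta q$ changes each $I_n$ by a convergent function, and so it affects none of the criteria in Corollary~\ref{cor:scale}.

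\section{Background on relative oscillation theory}\label{sec:rel}

We will use the following result from \cite{gst}, in the form given in \cite[Thm.~3.4]{kt}.

\begin{theorem}\label{thm:gst}
Let $\lam_0<\lam_1$ and $j\in\{0,1\}$. Then $\tau_j-\lam_1$ is relatively nonoscillatory with respect to $\tau_j-\lam_0$ if and only if $\dim\Ran P_{(\lam_0,\lam_1)}(H_j)<\infty$.
\end{theorem}

Our auxiliary perturbations need not preserve the sign of $p^{-1}$, so we work with first order systems. For $\lam\in\R$ and a real pair $\Omega=(\omega_q,\omega_p)$ in $L^1_{loc}[a,b)$, let $\bff$ solve
\begin{equation}\label{sys}
f_1'=(p_0^{-1}-\omega_p)f_2,\qquad f_2'=(q_0-\lam r+\omega_q)f_1 .
\end{equation}
For $\Omega=\Delta$ this is the equation $\tau_1u_1=\lam u_1$ with $\bff=(u_1,p_1u_1')$. Write $W(\bg,\bff)=g_1f_2-g_2f_1$, and let $\bu,\bv$ be any solutions for $\Omega=0$ with $W(\bu,\bv)=1$. Then
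\begin{equation}\label{dW}
W(\bu,\bff)'=\Omega[\bu,\bff],\qquad W(\bv,\bff)'=\Omega[\bv,\bff].
\end{equation}
Rofe-Beketov's effective Pr\"ufer angle (see \cite[Sect.~4]{kt}) is the continuous function $\psi$ defined by
\begin{equation}\label{defpsi}
\bff=R(\bu\cos\psi-\bv\sin\psi),\qquad R>0.
\end{equation}
Thus $W(\bu,\bff)=-R\sin\psi$ and $W(\bv,\bff)=-R\cos\psi$, and \eqref{dW} gives
\begin{equation}\label{psi}
\psi'=-\Omega[\bu\cos\psi-\bv\sin\psi].
\end{equation}

Let $\theta_\bff$ be the usual Pr\"ufer angle, so that $\bff$ is a positive multiple of $(\sin\theta_\bff,\cos\theta_\bff)$. The sines of $\psi$ and of $\theta_\bff-\theta_\bu$ have the same sign, and where they vanish the cosines agree. The difference of these two angles is therefore never an odd multiple of $\pi$, and so
\begin{equation}\label{angles}
\psi=\theta_\bff-\theta_\bu+O(1).
\end{equation}
In particular, $\psi=\pi\#+O(1)$ for $\Omega=\Delta$ and $\lam=E$.

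Formulas \eqref{dW}--\eqref{psi} are invariant under a simultaneous change of sign of $W$, $\bv$, $\Omega$, and $\psi$. This change also interchanges raising and lowering the energy. Hence our results and proofs apply to upper edges once $\Delta$, $v_0$, and $\#$ are replaced by their negatives.

The next lemma is essentially contained in \cite{rs}. We give a direct proof, since we need the function $\gamma$.

\begin{lemma}\label{lem:nonosc}
Form $|\cdot|_*$, $U^*$, $V^*$, $K^*$ with $\Omega$ in place of $\Delta$, and suppose $K^*\le k^2$ near $b$, where $k>0$. Then either $U^*=0$ near $b$, or there is a positive, locally absolutely continuous function $\gamma$ with
\begin{equation}\label{gam}
|\bv\pm\gamma\bu|_*^2\le4k\gamma'\quad\text{near }b.
\end{equation}
If $k=\frac14$, all solutions of \eqref{psi} are bounded.
\end{lemma}

\begin{proof}
If $U^*=0$ near $b$, then the constants in $\pi\Z$ solve \eqref{psi} there, and we are done. Otherwise put $\gamma=(V^*+k^2/U^*)/(2k)$. Near $b$ we have $\gamma\le k/U^*$, and hence
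\[
2k\gamma'=|\bv|_*^2+\Big(\frac k{U^*}\Big)^2|\bu|_*^2\ge|\bv|_*^2+\gamma^2|\bu|_*^2\ge\tfrac12|\bv\pm\gamma\bu|_*^2 .
\]
For $k=\frac14$ it follows that the right-hand side of \eqref{psi} at $\psi=\pm\arccot\gamma$ has modulus at most $\gamma'/(1+\gamma^2)$. So $\arccot\gamma$ is a subsolution and $-\arccot\gamma$ is a supersolution. Suitable translates by multiples of $\pi$ enclose any given solution.
\end{proof}

Thus $K_\lam^*\to0$ implies that $\tau_1-\lam$ is relatively nonoscillatory with respect to $\tau_0-\lam$. Relative nonoscillation is an equivalence relation. So, with $\lam$ as in \eqref{H}, Theorem~\ref{thm:gst} shows that $\tau_1-E$ is relatively oscillatory with respect to $\tau_0-E$ if and only if $\dim\Ran P_{(\lam,E)}(H_1)=\infty$. If $K_\lam^*\to0$ for all $\lam\in(E_-,E)$, it also shows that the spectrum of $H_1$ in $(E_-,E)$ is discrete.

\section{Gauges and relative oscillation criteria}\label{sec:proofs}

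We first show that a repulsive perturbation with bounded effective Pr\"ufer angle produces both the minimal solution and the function $\beta$.

\begin{lemma}\label{lem:beta}
Let $\lam=E$, $\omega_p\ge0$, and $\omega_q\ge\delta r$ with $\delta>0$. Suppose that the angle $\psi$ of a solution $\bff$ of \eqref{sys} is bounded. Then $\tau_0u=Eu$ has a minimal solution $u_0$. With this choice of $u_0$, the function $\beta=W(\bv,\bff)/W(\bu,\bff)$ is defined near $b$, tends to $\infty$, and satisfies
\[
\beta'=\Omega[\bv-\beta\bu]>0\quad\text{a.e.}
\]
\end{lemma}

\begin{proof}
Start with any basis $\bu,\bv$ of Wronskian one. By \eqref{angles}, boundedness of $\psi$ does not depend on this choice. The vector $\bg=\bu\cos\psi-\bv\sin\psi$ never vanishes, and $\psi'=-\Omega[\bg]\le-\delta rg_1^2$. Almost everywhere on the set $\{\psi'=0\}$ we have $g_1=0$, and hence also $0=g_1'=g_2/p_0$. So this set is null, and $\psi$ decreases strictly to a limit $\psi_\infty$. Moreover, $g_1\in L^2(r\,dx)$.

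Put $\hat u=u_0\cos\psi_\infty-v_0\sin\psi_\infty$ and $\hat v=u_0\sin\psi_\infty+v_0\cos\psi_\infty$. Then
\[
g_1=\hat u\cos(\psi-\psi_\infty)-\hat v\sin(\psi-\psi_\infty),
\]
so that $\int_a^x\hat u^2r\le\eps\int_a^x\hat v^2r+O(1)$ for every $\eps>0$. Since $\tau_0$ is limit point, this forces $\int_a^b\hat v^2r=\infty$, and $\hat u$ is minimal.

Now choose the basis with $u_0$ minimal. Uniqueness of the minimal solution gives $\psi_\infty\in\pi\Z$. Hence $\beta=\cot\psi\to+\infty$, and \eqref{psi} yields the formula for $\beta'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gauge}]
Let $\lam\in(E_-,E)$, and let $\Omega_1$ be a nonnegative pair for which $K^*_\lam$, formed with $\Omega_1$, is at most $\frac1{16}$ near $b$. Let $\bff$ solve \eqref{sys} with energy $\lam$ and perturbation $\Omega_1$. By Lemma~\ref{lem:nonosc}, its effective Pr\"ufer angle is bounded. The same $\bff$ solves \eqref{sys} with energy $E$ and perturbation
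\[
\Omega=\Omega_1+((E-\lam)r,0).
\]
By \eqref{angles} and Theorem~\ref{thm:gst}, its effective Pr\"ufer angle at the energy $E$ is bounded too. So Lemma~\ref{lem:beta} applies, and the resulting $\beta$ is a gauge provided $|\Delta|=o(\Omega)$ componentwise.

The choice $\Omega_1=0$ gives the minimal solution and the gauge \eqref{betaex}. For the variant of \eqref{betaex} take $\Omega_1=(0,\frac\eta{1+\eta}p_0^{-1})$, for which $\sup K_\lam^*=O(\eta^2)$ by \eqref{BS} below.

Finally assume \eqref{H}, and form $\bu$, $\bv$, $U^*$, $V^*$ at the energy $\lam$. Choose $c_j\uparrow b$ such that $U^*(c_{j+1})\le\frac12U^*(c_j)$ and $K_\lam^*\le j^{-3}$ on $[c_j,b)$. Put $h=\sum_{j\ge1}\chi_{[c_j,b)}$. For $c_j\le x<c_{j+1}$ we have
\[
\int_x^bh|\bu|_*^2\,dt=jU^*(x)+\sum_{i>j}U^*(c_i)\le(j+2)U^*(x),\qquad
\int_a^xh|\bv|_*^2\,dt\le jV^*(x).
\]
The product of these integrals tends to zero while $h\to\infty$. Hence we can take $\Omega_1=h|\Delta|$.
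\end{proof}

For perturbations of one sign we now compare the gauge with the effective Pr\"ufer angle of the perturbation itself.

\begin{proof}[Proof of Theorem~\ref{thm:sign}]
The nonoscillation statement is Lemma~\ref{lem:nonosc}. Conversely, suppose that the angle $\psi$ for $\Omega=\Delta$ is bounded. We must show that $\Ksup\le\frac14$ and $\Kinf\le\frac1{16}$.

The function $\psi$ is nondecreasing. If it is eventually a constant in $\pi\Z$, then $U=0$ near $b$ and there is nothing to prove. Otherwise $\gamma=-\cot\psi$ is defined near $b$. Let $\beta$ be a gauge and $\eps>0$. Near $b$ we have $\beta+\gamma>0$ and
\begin{equation}\label{two}
|\bv-\beta\bu|_*^2\le\eps\beta',\qquad|\bv+\gamma\bu|_*^2=\gamma'.
\end{equation}
We write
\[
\bu=\frac{(\bv+\gamma\bu)-(\bv-\beta\bu)}{\beta+\gamma},\qquad
\bv=\frac{\beta(\bv+\gamma\bu)+\gamma(\bv-\beta\bu)}{\beta+\gamma}.
\]
The triangle and Cauchy--Schwarz inequalities then give
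\begin{align}
|\bu|_*^2&\le(1+\eps)\frac{\beta'+\gamma'}{(\beta+\gamma)^2},\label{ubound}\\
|\bv|_*^2&\le(1+\eps)\frac{\gamma^2\beta'+\beta^2\gamma'}{(\beta+\gamma)^2}=(1+\eps)\Big(\frac{\beta\gamma}{\beta+\gamma}\Big)'.\notag
\end{align}
Integrating, we find
\begin{equation}\label{UV}
U\le\frac{1+\eps}{\beta+\gamma},\qquad V\le(1+\eps)\frac{\beta\gamma}{\beta+\gamma}+O(1).
\end{equation}
Thus $K\le(1+\eps)^2\beta\gamma(\beta+\gamma)^{-2}+o(1)$, which proves $\Ksup\le\frac14$.

Now suppose $\Kinf>k^2$ with $k>0$. By the last bound on $K$, the ratio $\gamma/\beta$ lies between two positive constants near $b$. Put $g=\sqrt{\beta\gamma}$. Then $g'\ge0$, both $\log\beta$ and $\log\gamma$ equal $\log g+O(1)$, and $gU$ and $V/g$ are bounded by \eqref{UV}. The mixed terms cancel in
\[
\gamma|\bv-\beta\bu|_*^2+\beta|\bv+\gamma\bu|_*^2=(\beta+\gamma)\big(|\bv|_*^2+g^2|\bu|_*^2\big).
\]
Using this identity, \eqref{two}, $\beta+\gamma\ge2g$, and $V/g+gU\ge2\sqrt K$, we obtain near $b$
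\begin{align*}
\Big(\frac Vg-gU\Big)'&=\frac{|\bv|_*^2+g^2|\bu|_*^2}{g}-\frac{g'}g\Big(\frac Vg+gU\Big)\\
&\le\frac12\Big(\eps\frac{\beta'}\beta+\frac{\gamma'}\gamma\Big)-2k\frac{g'}g .
\end{align*}
Integration gives $2k\log g\le\frac{1+\eps}2\log g+O(1)$. Since $g\to\infty$ and $\eps$ is arbitrary, we conclude that $k\le\frac14$.
\end{proof}

Next we turn to perturbations of arbitrary sign. The passage from $\bv$ to $\bw$ in the following proof is a special case of the Kepler transformation used in \cite{kms,kt}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i). Write $\bff=(u_1,p_1u_1')=y\bu+\zeta\bw$. Then $\zeta=W(\bu,\bff)$ and $y=\beta W(\bu,\bff)-W(\bv,\bff)$, so \eqref{dW} gives
\[
y'=-By+(\beta'-C)\zeta,\qquad\zeta'=Ay+B\zeta .
\]
Near $b$ we have $\beta'-C>0$. Hence $\Gamma^{1/2}y$ solves the Sturm--Liouville equation \eqref{exact}, with quasi-derivative $\Gamma^{-1/2}\zeta$. Let $\theta$ be its usual Pr\"ufer angle. We have $\zeta=-R\sin\psi$, and $y=R\cos\psi$ wherever $\zeta=0$. The argument leading to \eqref{angles} therefore shows that $\theta-\frac\pi2-\psi$ is bounded. This proves (i).

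(ii). By Sturm's oscillation theorem, the number of zeros in $(c,x)$ of a solution differs by at most one from the negative index of the corresponding quadratic form with Dirichlet conditions at $c$ and $x$. Moving $c$ changes the count by $O(1)$. After the substitution of $\Gamma^{1/2}y$, the form of \eqref{exact} is
\[
\mathfrak a[y]=\int\Big(\frac{(y'+By)^2}{\beta'-C}+Ay^2\Big)dt .
\]
The form of \eqref{eff} is $\mathfrak e+\mu\mathfrak p$, where
\[
\mathfrak e[y]=\int\Big(\frac{y'^2}{\beta'}+\beta'Q_n(\beta)y^2\Big)dt,\qquad
\mathfrak p[y]=\int\big(A-\beta'Q_n(\beta)\big)y^2\,dt .
\]
Since $B^2/\beta'$ is integrable near $b$, both forms have the same domain. It consists of the absolutely continuous $y$ with $y(c)=y(x)=0$ and $\int y'^2/\beta'<\infty$.

We omit the argument $\beta$ of $L_n$ and $\Lambda_n$. Put $s=\log_{n+1}\beta$ and $y=\sqrt{L_n}\,Y$, and denote $d/ds$ by a dot. The function $\sqrt{L_n}$ solves $f''=(Q_n-\frac14L_n^{-2})f$ in the variable $\beta$, and $ds=d\beta/L_n$. Therefore
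\begin{equation}\label{forms}
\mathfrak e[y]=\int\big(\dot Y^2+\tfrac14Y^2\big)ds,\qquad\mathfrak p[y]=\int\dot I_nY^2\,ds,
\end{equation}
with $I_n$ as in Corollary~\ref{cor:scale}.

Let $0<\eps<\frac12$. We claim that, for $c$ close to $b$ and uniformly in $x$,
\begin{equation}\label{hardy}
\int\Lambda_n\frac{y'^2}{\beta'}\,dt\le4\,\mathfrak e[y],\qquad
\int\frac{B^2y^2}{\Lambda_n\beta'}\,dt\le\eps^2\mathfrak e[y].
\end{equation}
The first integral equals $\int\Lambda_n(\dot Y+\frac12L_n'Y)^2ds$, where $L_n'=dL_n/d\beta$. So the first bound follows from $\Lambda_n\le1$ and $\Lambda_nL_n'^2\to1$.

The second integral equals $\int Y^2d\nu$ with $d\nu=L_nB^2(\Lambda_n\beta')^{-1}dt$. On a block $\{j\le\log\beta\le j+1\}$ the functions $\beta$, $L_n$, $\Lambda_n$ vary by bounded factors. By \eqref{order}, the $\nu$-measure of the block is $o(L_n\Lambda_n/\beta)=o(\beta/L_n)$. Its length in the variable $s$ is comparable to $\beta/L_n$ and at most one. Hence $\nu(J)\to0$ as the unit $s$-interval $J$ moves to infinity. Since $\sup_JY^2\le2\int_J(\dot Y^2+Y^2)ds$, summing over such intervals gives the second bound.

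For $|\vartheta|\le\kappa\le\frac12$ and real $X,Z$ we have
\[
\Big|\frac{(X+Z)^2}{1-\vartheta}-X^2\Big|=\frac{|\vartheta X^2+2XZ+Z^2|}{1-\vartheta}\le4\Big(\kappa X^2+\frac{Z^2}\kappa\Big).
\]
We apply this with $X=y'/\sqrt{\beta'}$, $Z=By/\sqrt{\beta'}$, $\vartheta=C/\beta'$, and $\kappa=\eps\Lambda_n$, which is permitted near $b$ by \eqref{order}. Together with \eqref{hardy} it gives $|\mathfrak a-\mathfrak e-\mathfrak p|\le20\eps\,\mathfrak e$. For small $\eps$ we obtain
\[
\mu_+^{-1}(\mathfrak e+\mu_+\mathfrak p)\le\mathfrak a\le\mu_-^{-1}(\mathfrak e+\mu_-\mathfrak p),
\]
and (ii) follows by comparing negative indices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:indef}]
Let $\beta$ be a gauge. We first show that $\beta U^*$ is bounded. This is trivial if $U^*=0$ near $b$. Otherwise take $\gamma>0$ from Lemma~\ref{lem:nonosc}. As in \eqref{ubound}, the bounds \eqref{gam} and $|\bw|_*^2\le\beta'$ give $|\bu|_*^2\le M(\beta'+\gamma')(\beta+\gamma)^{-2}$ for some constant $M$. Thus $U^*\le M/\beta$. Since $B^2\le|\bu|_*^2|\bw|_*^2=o(\beta')|\bu|_*^2$, it follows that $\beta$ has order $0$.

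Let $s=\log\beta$ and put
\[
P=\beta U,\qquad S=-\frac1\beta\int_c^x\beta^2A\,dt,\qquad z=\frac{P+S}2 .
\]
Since $\dot I_0=\beta^2A/\beta'$, we have $\dot P=P+\dot I_0$ and $\dot S=-S-\dot I_0$. Consequently
\[
P=z+\dot z,\qquad S=z-\dot z,\qquad\dot I_0=\ddot z-z .
\]
As $P$ is bounded, the first equation shows that $z$ and $\dot z$ are bounded.

By Cauchy--Schwarz and \eqref{order}, the integral of $|B|$ over $\{j\le\log\beta\le j+1\}$ tends to zero. Hence $\int_c^x\beta|B|\,dt=o(\beta)$. We also have $\int_c^x|C|\,dt=o(\beta)$. Since $\Delta[\bv]=\beta^2A+2\beta B+C$, we get $V=\beta(S+o(1))$, and so
\begin{equation}\label{Kz}
K=PS+o(1)=z^2-\dot z^2+o(1).
\end{equation}
Moreover, \eqref{forms} and an integration by parts give
\begin{align}
(\mathfrak e+\mu\mathfrak p)[y]&=\int\Big(\dot Y^2-2\mu\dot zY\dot Y+\big(\tfrac14-\mu z\big)Y^2\Big)ds\label{f1}\\
&=\int\Big((\dot Y-\mu\dot zY)^2+\big(\tfrac14-\mu z-\mu^2\dot z^2\big)Y^2\Big)ds.\label{f2}
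\end{align}
A bounded $C^1$ function on a half-line approaches each of its upper and lower limits along a sequence on which its derivative tends to zero. So \eqref{Kz} implies
\begin{equation}\label{zb}
\limsup z^2\le\Ksup,\qquad\text{and then}\qquad\limsup\dot z^2\le\Ksup-\Kinf .
\end{equation}
In particular, $\Ksup\ge0$. We now apply Theorem~\ref{thm:main}\,(ii) with $n=0$.

(i). Near $b$ we have $P>0$ and $PS>0$, so $z\ge\sqrt{PS}$. Choose $\mu<1$ with $\liminf\mu z>\frac14$. Let $Y$ equal one on a long $s$-interval far out, with linear cutoffs of unit length. Then \eqref{f1} is negative. There are infinitely many such $Y$ with disjoint supports, so $N_\mu\to\infty$.

(ii). By \eqref{zb}, the integrand in \eqref{f2} is nonnegative near $b$ for some $\mu>1$. So $N_\mu$ is bounded.

(iii). By \eqref{zb} and \eqref{Kz} we have $\dot z\to0$ and $z^2\to k^2$. Since $P=z+o(1)$, both $P$ and $z$ tend to $k$. For any $\eps>0$, the form \eqref{f1} thus lies, near $b$, between the two forms $\int((1\pm\eps)\dot Y^2+(\frac14-\mu k\pm\eps)Y^2)ds$. Hence $N_\mu$ is bounded if $\mu k<\frac14$, and $N_\mu\sim\pi^{-1}(\mu k-\frac14)^{1/2}s$ if $\mu k>\frac14$. In the latter case $s=\log(1/U)+O(1)$. Now let $\mu_\pm\to1$.
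\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:scale}]
By \eqref{forms}, equation \eqref{eff} is equivalent to
\[
\ddot Y=\big(\tfrac14+\mu\dot I_n\big)Y .
\]
If $\limsup I_n/s<-\frac14$, then $\int^s(\frac14+\mu\dot I_n)\to-\infty$ for some $\mu<1$. By the Leighton--Wintner theorem (see \cite{sw}), this implies oscillation.

Now assume \eqref{incr} on $[c,b)$, and put $F=I_n-ms$. The running maximum of $F$ is nondecreasing and exceeds $F$ by at most $d$. Hence $F=F_1+G$ with locally absolutely continuous functions such that $\dot F_1\ge0$ and $|G|\le d/2$. It follows that
\begin{align*}
(\mathfrak e+\mu\mathfrak p)[y]&\ge\int\Big(\dot Y^2-2\mu GY\dot Y+\big(\tfrac14+\mu m\big)Y^2\Big)ds\\
&\ge\frac{1+4\mu m-\mu^2d^2}4\int Y^2ds,
\end{align*}
which is nonnegative for some $\mu>1$. In both cases Theorem~\ref{thm:main}\,(ii) gives the claim.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:kt}]
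By \eqref{adm} and \eqref{ptw} we have $|\bu|_*^2=O(\beta'/\beta^2)$ and $|\bw|_*^2=o(\beta')$. Hence $|\bv|_*^2=O(\beta')$ and $B=o(\beta'/\beta)$, which proves the first claim.

We have $I_0'=\rho f$, where $f=\beta^2A/\beta'$ is bounded. So \eqref{rho} gives
\[
I_0(x+\ell)-I_0(x)=\big(s(x+\ell)-s(x)\big)\Big(\frac1\ell\int_x^{x+\ell}f\,dt+o(1)\Big).
\]
It also shows that the variations of $I_0$ and $s$ over $[x,x+\ell]$ tend to zero. Summing over consecutive intervals of length $\ell$ yields the respective hypotheses of Corollary~\ref{cor:scale} for $n=0$, with $d$ arbitrarily small.
\end{proof}

\section{Appendix: Perturbations inside the gap}

\begin{proof}[Proof of Lemma~\ref{lem:H}]
All solutions are taken at the energy $\lam$. In case (ii), Floquet theory gives $\bu=O(e^{-\kappa x})$ and $\bv=O(e^{\kappa x})$ with $\kappa>0$. Hence $U^*=o(e^{-2\kappa x})$ and $V^*=o(e^{2\kappa x})$.

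In case (i) we may set $\Delta=0$ on $(a,c)$, which does not affect the claim. Let $\mathcal Q$ be the domain of $|H_0|^{1/2}$ with its graph norm. If $q_0/r$ is bounded below near $b$, the elements of $\mathcal Q$ are locally absolutely continuous and satisfy $\int p_0|f'|^2\le M\|f\|_{\mathcal Q}^2$. This standard fact follows by integrating by parts on the core of functions vanishing near $b$. The contributions of the boundary term and of $q_0$ on $[a,c]$ are absorbed by means of $\sup_{[a,c]}|f|^2\le\eps\int p_0|f'|^2+M_\eps\|f\|^2$. Hence, under our assumptions,
\[
Tf=\big(|\Delta q|^{1/2}f,\ |\Delta p|^{1/2}p_0f'\big)
\]
defines a bounded operator $T:\mathcal Q\to L^2(dx)^2$ with $\|\chi_{(x,b)}T\|\to0$. Since $u_0$ agrees near $b$ with an element of the domain of $H_0$, we have $U^*<\infty$.

Choose $v_0$ to satisfy the boundary condition at $a$. The Green function of $H_0$ is then $v_0(\min(x,t))\,u_0(\max(x,t))$. Fix $x$ and put
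\[
F=\chi_{(a,x)}Tv_0,\qquad f=(H_0-\lam)^{-1}T^*F .
\]
The resolvent maps the dual space $\mathcal Q^*$ boundedly into $\mathcal Q$, so $\|f\|_{\mathcal Q}\le M_\lam\|T\|V^*(x)^{1/2}$. For $g$ supported in $(x,b)$ we have $(H_0-\lam)^{-1}g=\langle u_0,g\rangle v_0$ on $(a,x)$, and therefore $\langle f,g\rangle=V^*(x)\langle u_0,g\rangle$. Thus $f=V^*(x)u_0$ on $(x,b)$, and $\|\chi_{(x,b)}Tf\|=V^*(x)U^*(x)^{1/2}$. We conclude that
\begin{equation}\label{BS}
K_\lam^*(x)^{1/2}\le M_\lam\|T\|\,\|\chi_{(x,b)}T\|,
\end{equation}
which tends to zero. Note that \eqref{BS} itself only requires $T$ to be bounded.
\end{proof}

\section{Appendix: Sharpness}\label{sec:ex}

In all examples $b=\infty$ and $E=0$. Unless stated otherwise, $\tau_0=-\frac{d^2}{dx^2}$ on $(1,\infty)$, $u_0=1$, $v_0=x$, and $\Delta p=0$.

\subsection*{The constants}
For $\Delta q=-kx^{-2}$ we have $K\to k^2$, so $\frac1{16}$ is optimal by Kneser's theorem. For the constant $\frac14$, let $M$ be large, $x_j=M^j$, $\mu=(1-M^{-1/2})^2$, and
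\[
\Delta q=-\mu\sum_{j\ge1}x_j^{-1}\chi_{(x_j,x_j+1)} .
\]
Then $K(x_j+\frac12)\ge\mu^2/4$. Let $y$ have compact support in $(2,\infty)$, and let $e_i$ be the $L^2$ norm of $y'$ on $(x_{i-1}+1,x_i+1)$. On $(x_j,x_j+1)$ we have $x_j^{-1/2}|y|\le\sum_{i\le j}M^{(i-j)/2}e_i$. Young's inequality gives $\int|\Delta q|y^2\le\int y'^2$. So $\tau_1$ is nonoscillatory, although $\Ksup$ is arbitrarily close to $\frac14$.

\subsection*{The fluctuation term}
Let $k,d>0$ with $k+d^2>\frac14$. Choose a smooth periodic function $h$ with $\max|\dot h|=d$ such that the mean of $\dot h^2$ exceeds $\frac14-k$. Put $z(s)=k+h(Ms)/M$ and $\Delta q=x^{-2}(\ddot z-z)(\log x)$. Then $K^*$ is bounded and $K=z^2-\dot z^2+o(1)$. Hence $(\Ksup,\Kinf)\to(k^2,k^2-d^2)$ as $M\to\infty$.

The form of $\tau_1$ is \eqref{f2} with $\mu=1$ and $\beta=x$. For large $M$ the mean of $(\frac14-z-\dot z^2)e^{2z}$ is negative. Testing with $Y=e^z$, cut off outside long intervals, shows that $\tau_1$ is oscillatory. Thus the condition in Theorem~\ref{thm:indef}\,(ii) is optimal.

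\subsection*{Hypothesis \eqref{H}}
For $\Delta p=-1$ and $\Delta q=-\frac18x^{-2}$ we have $K\to\frac9{64}>\frac1{16}$. Nevertheless $\tau_1=\frac12(-\frac{d^2}{dx^2}-\frac1{4x^2})$ is nonoscillatory.

\subsection*{Boundedness of $K^*$}
Let $\tau_0=-\frac{d^2}{dx^2}-\frac1{4x^2}$ with $a$ large, so that $u_0=\sqrt x$ and $v_0=\sqrt x\log x$. Take
\[
\Delta p=\frac{2\nu}{\log x},\qquad\Delta q=-\frac\nu{2x^2\log x}-\frac\mu{x^2\log^2x} .
\]
Then \eqref{H} holds by Lemma~\ref{lem:H}, and $\beta=\log x$ is a gauge with $A=-\mu\beta'/\beta^2$, $B=\nu\beta'/\beta$, and $C=2\nu\beta'/\beta$. Hence $U=\mu/\beta$ and $K\to\mu(\mu-2\nu)$. In the variable $t=\beta$, equation \eqref{exact} reads
\[
\big(t^{-2\nu}(1-2\nu/t)^{-1}y'\big)'+\mu t^{-2\nu-2}y=0 .
\]
By comparison with Euler's equation, it is oscillatory for $\mu>(\nu+\frac12)^2$ and nonoscillatory for $\mu<(\nu+\frac12)^2$. So $(\mu,\nu)=(1,-2)$ is nonoscillatory with $U>0$ and $K\to5$, while $(\mu,\nu)=(\frac1{100},-\frac12)$ is oscillatory with $\lim K<\frac1{16}$. Thus both (i) and (ii) of Theorem~\ref{thm:indef} fail without the bound on $K^*$. The example also shows that, for $n=0$, the $o$ in the second condition of \eqref{order} cannot be replaced by $O$.

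\subsection*{The order of the gauge}
Let $\Delta q=-\frac14x^{-2}$, so that $\tau_1$ is nonoscillatory. Conditions \eqref{adm}--\eqref{ptw} hold with $\alpha=1$ and $\beta=x+x/\log x$, and
\[
\frac{\beta^2A}{\beta'}-\beta^2Q_1(\beta)=-\frac{1+o(1)}{4\log x}.
\]
Hence $I_1/\log_2\beta\to-\infty$. So a gauge of order $0$ does not suffice for the case $n=1$ of Corollary~\ref{cor:scale}. The same computation shows that, for $n=1$, Theorem~2.10 in the arXiv version of \cite{kt} needs an additional assumption on the rate in \eqref{adm}. This does not affect the periodic case, where $\bv-x\bu$ is bounded.

\end{document}
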